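# Coloured Scalars in Rare Charm Decays to Invisible Fermions beyond the Meson Mixing Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays $c\to u$ *invisibles* mediated by $\bar S_1=(\bar 3,1,-2/3)$ and $\tilde R_2=(3,2,1/6)$. For one invisible fermion $\chi$, flavour data have been found to limit $\mathcal B(D^0\to{\rm inv})$ to $10^{-8}$ for $\bar S_1$ and $10^{-11}$ for $\tilde R_2$. We exceed both limits with no further particles. First, the two scalars can mix through the Higgs field. The decay is then driven by a coupling that drops out of $D^0-\bar D^0$ mixing, and $\mathcal B(D^0\to{\rm inv})=(1-3)\times10^{-6}$ for scalars near 2 TeV. Second, for $\tilde R_2$ alone we derive a sum rule valid for any number of singlet fermions and any Yukawa matrix. For massless singlets and a 2 TeV mediator it gives $\mathcal B(D^+\to\pi^+\,{\rm inv})<3.2\times10^{-9}$. For $m_\chi>m_K/2$, one Dirac fermion escapes this bound, and a 4 TeV mediator with unit coupling gives $\mathcal B(D^0\to{\rm inv})$ up to $3\times10^{-7}$. In both cases flavour data allow the Belle limit to be reached with Yukawa couplings below $\sqrt{4\pi}$. Such large couplings remain subject to LHC searches, which we do not recast.

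## I. Introduction

Charm decays with missing energy are null tests of the Standard Model (SM) [1,2]. The experimental limits are $\mathcal B(D^0\to{\rm inv})<9.4\times10^{-5}$ from Belle [3] and $\mathcal B(D^0\to\pi^0\nu\bar\nu)<2.1\times10^{-4}$ from BESIII [4]. BESIII may improve the first to $10^{-6}-10^{-5}$ [5]. Effective operators can give rates in this range [2,6], but the mediators behind them usually also generate meson mixing.

Fajfer and Novosel [7] coupled one right-handed fermion, with $(m_K-m_\pi)/2<m_\chi<(m_D-m_\pi)/2$, to either $\bar S_1$ or $\tilde R_2$. For $\bar S_1$, charm mixing gave $\mathcal B(D^0\to\chi\bar\chi)\lesssim10^{-8}$. For $\tilde R_2$, $B$ decays gave limits of about $10^{-11}$ and below.

Faisel, Su and Tandean [8] showed that $\bar S_1$ avoids the mixing bound if $u$ and $c$ couple to different fermions. The rates can then reach the experimental limits, and Ref. [9] extended this to massive fermions. For $\tilde R_2$, Ref. [8] found no such escape. It bounded the Wilson coefficient by $3.4\times10^{-4}$ for one Yukawa texture, massless fermions and a 2 TeV mediator. A recent Belle II study [10] uses the one-fermion operator of Ref. [7] at the Belle limit, setting the mixing constraint aside.

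In this work we obtain large rates in the two cases where mixing appeared unavoidable: a single chiral fermion, and $\tilde R_2$ as the only mediator. We also derive a texture-independent bound for $\tilde R_2$ with massless fermions.

Several ingredients are known from other settings. Leptoquark mixing through the Higgs field was introduced in Ref. [11] and applied to $K\to\pi\nu\nu$ in Ref. [12]. It is the analogue of left-right squark mixing in models with light neutralinos [13]. Degenerate couplings suppress meson mixing in flavoured dark matter models [14,15], and the complementarity of kaon and charm constraints was stressed in Ref. [16].

Section II gives the general formulae. Section III treats the mixed scalars and Sec. IV treats $\tilde R_2$ alone. Section V contains a summary and comments on the LHC.

## II. Coloured scalars in $c\to u$ *invisibles*

Let $n_a$, $a=1,\dots,N$, be right-handed singlets in the Majorana mass basis. Their couplings are [17]

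$$
\mathcal L\supset y_{ia}\,\bar Q_i\,n_a\tilde R_2+z_{\alpha a}\,\overline{u^C_{R\alpha}}\,n_a\bar S_1+{\rm h.c.}\tag{1}
$$

We take $n_a$ and the scalars to be odd under a $Z_2$, which forbids all other Yukawa couplings of the new fields. The doublets $Q_i$, $i=d,s,b$, are in the down-quark mass basis. Each $y_i$ is a vector in $\mathbb C^N$, and the left-handed up quarks couple through $y_\alpha=\sum_iV_{\alpha i}y_i$.

One Dirac fermion corresponds to $N=2$ with equal masses:

$$
\chi_R=e_+^Tn,\qquad(\chi_L)^C=e_-^Tn,\qquad e_\pm=(1,\pm i)^T/\sqrt2 .\tag{2}
$$

We work at tree level for decays and at one loop for meson mixing. Exchange of $\tilde R_2$ with mass $M$ gives

$$
\mathcal L_{\rm eff}=\sqrt2G_F\,k_{ba}(\bar u_L\gamma_\mu c_L)(\bar n_b\gamma^\mu n_a)+{\rm h.c.},\qquad k_{ba}=-\frac{v^2}{2M^2}\,y_{ua}y^*_{cb},\tag{3}
$$

with $v=246$ GeV. For $\bar S_1$ one replaces $L\to R$, $y\to z^*$ and $k\to-k^T$.

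For two quarks of equal charge we define

$$
\{C_{qq'},\,T_{qq'},\,W_{qq'}\}=\frac{v^2}{2M^2}\left\{|y_q||y_{q'}|,\ y_{q'}^\dagger y_q,\ |y_q\wedge y_{q'}|\right\},\tag{4}
$$

where $|a\wedge b|^2=\sum_{j<l}|a_jb_l-a_lb_j|^2$. Lagrange's identity reads

$$
C_{qq'}^2=|T_{qq'}|^2+W_{qq'}^2 .\tag{5}
$$

Decays measure $C$, since $\sum_{ab}|k_{ba}|^2=C_{uc}^2$. For a common singlet mass $m_\chi$, Appendix A gives

$$
\Gamma(D^0\to{\rm inv})=\frac{G_F^2f_D^2m_Dm_\chi^2\beta_D}{16\pi}\,(1+\omega)\,C_{uc}^2,\qquad\omega=\frac{|y_u^Ty_c|^2}{|y_u|^2|y_c|^2},\tag{6}
$$

with $\beta_D=(1-4m_\chi^2/m_D^2)^{1/2}$. For $f_D=212$ MeV and $\tau_{D^0}=0.410$ ps this is

$$
\mathcal B(D^0\to{\rm inv})=0.141\,(m_\chi/{\rm GeV})^2\beta_D(1+\omega)\,C_{uc}^2 .\tag{7}
$$

Mixing measures $T$. The ordinary and crossed box diagrams [18] generate $\mathcal L=-C_6(\bar u_L\gamma_\mu c_L)^2$, with

$$
C_6=\frac1{128\pi^2}\int_0^\infty\!dt\;\frac{t^2(y_c^\dagger y_u)^2-2m_\chi^2t\,(y_u^Ty_u)(y_c^Ty_c)^*}{(t+M^2)^2(t+m_\chi^2)^2}.\tag{8}
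$$

For $m_\chi\ll M$ this reduces to $(y_c^\dagger y_u)^2/(128\pi^2M^2)$, in agreement with Refs. [8,19].

We keep the limit $|C_6|<2.3\times10^{-13}\ {\rm GeV}^{-2}$ of Ref. [7], which requires the new contribution not to exceed the measured mass difference. It gives

$$
|T_{uc}|<5.2\times10^{-4}\ {\rm TeV}/M .\tag{9}
$$

If only $\chi_R$ couples, all the vectors are parallel to $e_+$. Then $W_{uc}=\omega=0$ and $C_{uc}=|T_{uc}|$. With $M=1$ TeV and the $f_D$ used in Ref. [7], Eqs. (6) and (9) reproduce the $D^0\to\chi\bar\chi$ limits tabulated there for $\bar S_1$.

## III. $\bar S_1$–$\tilde R_2$ mixing in $c\to u\bar\chi\bar\chi$

Here $\chi$ is a Dirac fermion and only $\chi_R$ interacts, as in Ref. [7]. When both scalars are present, the symmetries allow the potential

$$
V\supset(M_0^2+\kappa|H|^2)\,\phi^2+\left(\mu\,\bar S_1\tilde R_2^Ti\tau_2H+{\rm h.c.}\right),\qquad\phi^2=|\tilde R_2|^2+|\bar S_1|^2 .\tag{10}
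$$

We choose equal diagonal masses for simplicity, and take $\mu>0$. The fields $\Phi=(\tilde R_2^{2/3},\bar S_1^*)^T$ have the mass matrix

$$
\mathcal M^2=M^2\begin{pmatrix}1&\delta\\ \delta&1\end{pmatrix},\qquad M^2=M_0^2+\frac{\kappa v^2}2,\qquad\delta=\frac{\mu v}{\sqrt2M^2},\tag{11}
$$

with eigenvalues $M_\pm^2=M^2(1\pm\delta)$.

We keep one Yukawa coupling for each scalar,

$$
\mathcal L\supset y_d\,\bar Q_d\,\chi_R\tilde R_2+z_c\,\overline{c_R^C}\,\chi_R\bar S_1+{\rm h.c.}\tag{12}
$$

This texture is protected by a $U(1)$ symmetry that only CKM mixing breaks. The charges are $+1$ for $\chi$ and $\bar S_1$, $-1$ for $\tilde R_2$, and $-2$ for the second-generation quarks.

The sources of $\Phi$ are $J_1^\dagger=y_d\sum_\alpha V_{\alpha d}\,\bar u_{L\alpha}\chi_R$ and $J_2=z_c\overline{c_R^C}\chi_R$. Integrating out $\Phi$ gives $J^\dagger\mathcal M^{-2}J$. We apply the two-component identity $(a\chi)(b\chi)=-\frac12(ab)(\chi\chi)$ to the off-diagonal term and obtain

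$$
\mathcal L_{\rm eff}\supset\frac g2\,(\bar uP_Rc)(\overline{\chi^C}P_R\chi)+{\rm h.c.},\qquad g=\frac{V_{ud}\,y_dz_c}{M^2}\,\frac{\delta}{1-\delta^2}.\tag{13}
$$

### 1. Constraints from $D^0-\bar D^0$

The coupling $z_c$ is absent from the one-loop $\Delta C=2$ amplitude. To see this, consider $cc\to uu$:

1. Each $u$ quark must be created by the vertex $\bar u_L\chi_R$, so these two vertices contain the fields $\chi_R\chi_R$.
2. A Dirac propagator joins $\chi$ only to $\bar\chi$, so both charm vertices must contain $\bar\chi_R$.
3. The vertex that annihilates $c_R$ contains $\chi_R$. Only $\bar\chi_Rc_L$ can therefore contribute.

Both scalar propagators in the remaining box are $[(t+\mathcal M^2)^{-1}]_{11}$. Hence

$$
C_6=\frac{|y_d|^4(V_{ud}V_{cd}^*)^2}{128\pi^2M^2}\,h(\delta),\qquad h(\delta)=\int_1^\infty\!\frac{s^2\,ds}{(s^2-\delta^2)^2}=\frac1{2(1-\delta^2)}+\frac{{\rm artanh}\,\delta}{2\delta}.\tag{14}
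$$

The limit on $C_6$ becomes

$$
|y_d|^2\sqrt{h(\delta)}<0.078\;M/{\rm TeV},\tag{15}
$$

and leaves $z_c$ free. The phase of Eq. (14) equals that of the SM amplitude up to $\mathcal O(10^{-3})$, so CP violation in mixing adds no constraint. The quarks $s$ and $b$ do not appear in Eq. (12). There are thus no new boxes in $K$ or $B_{d,s}$ mixing, and no tree-level $s\to d$ or $b\to d,s$ transitions.

### 2. Constraints on the scalar potential

The trilinear term in Eq. (10) is at most $\mu|H|\phi^2$ in magnitude. Equation (10) is therefore bounded below by $(M_0^2-\mu|H|+\kappa|H|^2)\phi^2$, which is non-negative if $\mu^2\le4\kappa M_0^2$. With non-negative scalar self-couplings, the electroweak vacuum is then the global minimum at tree level. We use $\mu=2M$ and $\kappa=1.1$, which satisfy this condition for $M\ge1$ TeV.

The shift of the $\rho$ parameter has the same form as for squarks [20]:

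$$
\Delta\rho=\frac{3}{64\pi^2v^2}\left[2F(M_+^2,M^2)+2F(M_-^2,M^2)-F(M_+^2,M_-^2)\right]\simeq\frac{M^2\delta^4}{160\pi^2v^2},\tag{16}
$$

where $F(a,b)=a+b-2ab\ln(a/b)/(a-b)$. For $M\ge1.4$ TeV this is below $10^{-4}$, which is smaller than the experimental uncertainty.

### 3. $D^0\to\bar\chi\bar\chi$

The amplitude is $g\,\langle0|\bar uP_Rc|D^0\rangle\,\bar u(p_1)P_Rv(p_2)$. The hadronic factor has magnitude $f_Dm_D^2/(2m_c)$, and the spin sum is $m_D^2-2m_\chi^2$. Including a factor $1/2$ for identical particles,

$$
\Gamma(D^0\to\bar\chi\bar\chi)=\frac{|g|^2f_D^2m_D^3}{128\pi m_c^2}\,(m_D^2-2m_\chi^2)\,\beta_D .\tag{17}
$$

There is no helicity suppression. The vector operator produces $\chi\bar\chi$ and does not interfere.

The ratio $g/m_c$ does not run in QCD, so we evaluate it at the scale $M$. With $m_c(2\,{\rm TeV})=0.51$ GeV,

$$
\mathcal B(D^0\to\bar\chi\bar\chi)=6.0\times10^{-3}\,|g\,{\rm TeV}^2|^2\left(1-\frac{2m_\chi^2}{m_D^2}\right)\beta_D .\tag{18}
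$$

As a reference point we take

$$
M=2\ {\rm TeV},\qquad y_d=0.35,\qquad z_c=1.5 .\tag{19}
$$

Then $\delta=0.174$, $M_-=1.82$ TeV and $M_+=2.17$ TeV. The mixing coefficient is $|C_6|=1.5\times10^{-13}\ {\rm GeV}^{-2}$, and $g=0.023\ {\rm TeV}^{-2}$. Table I shows that the invisible branching ratio exceeds the limits of Ref. [7] by factors between 90 and 2800, although the scalars are about twice as heavy.

| $m_\chi$ (GeV) | $\mathcal B(D^0\to{\rm inv})$ | Limit in [7] | $\mathcal B(D^+\to\pi^+{\rm inv})$ | Limit in [7] |
|---|---|---|---|---|
| 0.18 | $3.1\times10^{-6}$ | $1.1\times10^{-9}$ | $3.7\times10^{-7}$ | $3.0\times10^{-8}$ |
| 0.50 | $2.3\times10^{-6}$ | $7.4\times10^{-9}$ | $1.7\times10^{-7}$ | $1.6\times10^{-8}$ |
| 0.80 | $1.0\times10^{-6}$ | $1.1\times10^{-8}$ | $7.8\times10^{-9}$ | $7.6\times10^{-10}$ |

*Table I. Branching ratios at the point (19), compared with the limits of Ref. [7] for a 1 TeV $\bar S_1$.*

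We can also compare with the $\bar S_1$ model of Refs. [8,9], taken with two Dirac fermions of equal mass, for which $\omega=0$. At the same $M$ and the same product of Yukawa couplings, Eqs. (6) and (17) give

$$
\frac{\Gamma_{\rm mixed}}{\Gamma_{\rm two\ fermions}}=\frac{\delta^2}{(1-\delta^2)^2}\,\frac{m_D^2(m_D^2-2m_\chi^2)}{m_c^2m_\chi^2}.\tag{20}
$$

This ratio is 45, 5.1 and 1.5 for the three masses in Table I.

For $\bar S_1$, Ref. [8] requires a mass above 1.2 TeV and couplings below $\sqrt{4\pi}$. The point $M=1.4$ TeV, $y_d=0.32$ meets the mass condition, with $M_-=1.21$ TeV, and satisfies Eq. (15). It has $g=0.042\,z_c\ {\rm TeV}^{-2}$. For $m_\chi\le0.4$ GeV the Belle limit is then reached at some $z_c<3.5$. Under the same criteria as in Ref. [8], one chiral fermion thus gives the largest rate that experiment allows.

### 4. $D^0\to\bar\chi\bar\chi\gamma$ and $D\to\pi\bar\chi\bar\chi$

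Scalar and pseudoscalar densities have no $D^0\to\gamma$ matrix element [9]. The radiative mode therefore receives no contribution from Eq. (13).

For the pion mode, $\langle\pi^+|\bar uP_Rc|D^+\rangle=(m_D^2-m_\pi^2)f_0/(2m_c)$, and

$$
\frac{d\Gamma(D^+\to\pi^+\bar\chi\bar\chi)}{dq^2}=\frac{|g|^2\lambda^{1/2}\beta}{2048\pi^3m_D^3m_c^2}\,(m_D^2-m_\pi^2)^2f_0^2\,(q^2-2m_\chi^2).\tag{21}
$$

Here $\lambda=\lambda(m_D^2,m_\pi^2,q^2)$ is the Källén function and $\beta=(1-4m_\chi^2/q^2)^{1/2}$. The integrated results are in Table I. By isospin, the $D^0\to\pi^0$ branching ratio is smaller by the factor $\tau_{D^0}/(2\tau_{D^+})\simeq0.20$.

## IV. $\tilde R_2$ in $c\to u$ *invisibles*

### 1. Constraints from $K$ and $B$ decays for arbitrary couplings

We now keep only $\tilde R_2$, with arbitrary $N$ and $y_{ia}$. From $y_\alpha=\sum_iV_{\alpha i}y_i$,

$$
y_u\wedge y_c=\sum_{i<j}(V_{ui}V_{cj}-V_{uj}V_{ci})\,y_i\wedge y_j .\tag{22}
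$$

Up to signs, the brackets are the cofactors of the top row of $V$. For a unitary matrix, the cofactor of $V_{ti}$ is $V_{ti}^*\det V$. We obtain the sum rule

$$
y_u\wedge y_c=\det V\left(V_{tb}^*\,y_d\wedge y_s-V_{ts}^*\,y_d\wedge y_b+V_{td}^*\,y_s\wedge y_b\right).\tag{23}
$$

We take norms, apply the triangle inequality and use $W_{ij}\le C_{ij}$. Equation (5) then gives

$$
C_{uc}^2\le|T_{uc}|^2+\big(|V_{tb}|C_{ds}+|V_{ts}|C_{db}+|V_{td}|C_{sb}\big)^2 .\tag{24}
$$

The first term is bounded by charm mixing, and the others by $K$ and $B$ decays. Equality holds, for example, when $y_b=0$ and $y_s^\dagger y_d=0$.

Consider singlets of negligible mass. Their spectra have the SM shape, and they do not interfere with neutrinos. As in Ref. [8], isospin relates the rates to semileptonic ones:

$$
\Gamma(K^+\to\pi^+{\rm inv})=\frac{C_{ds}^2\,\Gamma(K^+\to\pi^0e\nu)}{2|V_{us}|^2},\qquad\Gamma(B^+\to\pi^+{\rm inv})=\frac{C_{db}^2\,\Gamma(B^0\to\pi^-e\nu)}{4|V_{ub}|^2}.\tag{25}
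$$

The corresponding branching ratios are $0.50\,C_{ds}^2$ and $2.9\,C_{db}^2$.

For $B^+\to K^+$, the SM branching ratio $5.0\times10^{-6}$ corresponds to $C_{sb}=\sqrt3\,\alpha X_t|V_{tb}V_{ts}|/(\pi\sin^2\theta_W)=1.12\times10^{-3}$, where $X_t=1.47$ is the top loop function. The singlet contribution is therefore $4.0\,C_{sb}^2$.

From Refs. [21–23] we take the ceilings $2\times10^{-10}$, $1.4\times10^{-5}$ and $4\times10^{-5}$ for these three modes, without subtracting the SM. They give

$$
C_{ds}<2.0\times10^{-5},\qquad C_{db}<2.2\times10^{-3},\qquad C_{sb}<3.2\times10^{-3}.\tag{26}
$$

With $|V_{ts}|=0.041$ and $|V_{td}|=0.0086$, Eqs. (9) and (24) yield

$$
C_{uc}<10^{-4}\sqrt{(5.2\,{\rm TeV}/M)^2+1.4^2}.\tag{27}
$$

For $M=2$ TeV this is $3.0\times10^{-4}$. Using $\mathcal B(D^+\to\pi^+{\rm inv})=0.036\,C_{uc}^2$ [8], we find

$$
\mathcal B(D^+\to\pi^+{\rm inv})<3.2\times10^{-9}\tag{28}
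$$

for every $N$ and every Yukawa matrix. The texture of Ref. [8], in which only $y_s$ is nonzero, attains $C_{uc}=2.6\times10^{-4}$ with our inputs. At this mass Eq. (27) is thus within 15% of the best possible bound.

### 2. Meson mixing for $m_\chi>m_K/2$

The $B$ decays stay open for all singlet masses accessible in charm decays. By Eq. (24), a large charm rate then requires a large $C_{ds}$. This is possible for $m_\chi>m_K/2$, where all kaon and hyperon decays through $s\to d$ *invisibles* are closed, including $K_{L,S}\to{\rm inv}$.

We take one Dirac fermion and let both of its chiralities interact:

$$
\mathcal L\supset y\left[\bar Q_d\,\chi_R+\bar Q_s\,(\chi_L)^C\right]\tilde R_2+{\rm h.c.}\tag{29}
$$

In the notation of Eq. (2), $y_d=ye_+$, $y_s=ye_-$ and $y_b=0$, with $y$ real.

Since $e_-^\dagger e_+=e_\pm^Te_\pm=0$, both terms of the kaon analogue of Eq. (8) vanish. The $B_{d,s}$ boxes and the tree-level $b\to d,s$ transitions vanish because $y_b=0$.

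Define $\epsilon=y^2v^2/(2M^2)$. CKM unitarity gives

$$
C_{uc}=\epsilon\sqrt{(1-|V_{ub}|^2)(1-|V_{cb}|^2)}\simeq\epsilon,\qquad T_{uc}=-\epsilon\,V_{ub}V_{cb}^* .\tag{30}
$$

From $e_+^Te_-=1$ we also have $\omega\simeq|V_{ud}V_{cs}+V_{us}V_{cd}|^2\simeq\cos^22\theta_C=0.81$.

The ratio $|T_{uc}|/C_{uc}$, which equals one for a single chiral field, is now $1.6\times10^{-4}$. For $y^2\le4\pi$ and $M\ge2$ TeV, the first term of Eq. (8) is below $8\times10^{-16}\ {\rm GeV}^{-2}$. This is less than 0.4% of the limit, so even its complex phase rotates the mixing amplitude by only about $0.2^\circ$.

In the second term, $(y_u^Ty_u)(y_c^Ty_c)^*=4y^4V_{ud}V_{us}V_{cd}^*V_{cs}^*$, which has the SM phase. To logarithmic accuracy its contribution is

$$
|\delta C_6|=\sin^22\theta_C\,\frac{\epsilon^2m_\chi^2}{16\pi^2v^4}\,\ln\frac{M^2}{m_\chi^2}.\tag{31}
$$

By Eq. (7), the Belle limit implies $\epsilon^2m_\chi^2\beta_D<3.7\times10^{-4}\ {\rm GeV}^2$. In our mass range $\beta_D>0.37$, and the logarithm is below 20 for $M\le5$ TeV. Hence $|\delta C_6|<7\times10^{-15}\ {\rm GeV}^{-2}$, which is 3% of the limit.

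The two couplings in Eq. (29) need not be exactly equal. A splitting adds $V_{us}V_{cs}^*(|y_s|^2-|y_d|^2)$ to $y_c^\dagger y_u$, so Eq. (9) requires

$$
\big||y_s|^2-|y_d|^2\big|\lesssim0.08\,M/{\rm TeV}.\tag{32}
$$

For $y=1$ and $M=4$ TeV, they may differ by 15%.

Electroweak loops regenerate $b\to s$ *invisibles*. We have only estimated this effect, as $C_{sb}\sim\epsilon|V_{ts}|\ln(M/m_t)/(16\pi^2)\lesssim10^{-3}\epsilon$. Even for $\epsilon=0.1$ this is thirty times below the value in Eq. (26).

### 3. $D^0\to{\rm inv}$, $D^0\to\gamma\,{\rm inv}$ and $D\to\pi\,{\rm inv}$

The three rates follow from Eqs. (6), (A2) and (A3), with $C_{uc}\simeq\epsilon$ and $\omega=0.81$. Table II gives the invisible and pion modes for

$$
M=4\ {\rm TeV},\qquad y=1,\qquad\epsilon=1.9\times10^{-3}.\tag{33}
$$

They are about four orders of magnitude above the $\tilde R_2$ limits of Ref. [7]. The squared Wilson coefficient is 30 times the maximum found for massless fermions in Ref. [8], with a mediator twice as heavy.

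| $m_\chi$ (GeV) | $\mathcal B(D^0\to{\rm inv})$ | Limit in [7] | $\mathcal B(D^+\to\pi^+{\rm inv})$ | Limit in [7] |
|---|---|---|---|---|
| 0.50 | $1.9\times10^{-7}$ | $2.4\times10^{-12}$ | $6.9\times10^{-8}$ | $5.4\times10^{-12}$ |
| 0.80 | $3.0\times10^{-7}$ | $1.3\times10^{-11}$ | $4.2\times10^{-9}$ | $8.7\times10^{-13}$ |

*Table II. Branching ratios at the point (33), compared with the $\tilde R_2$ limits of Ref. [7]. Our entries scale as $y^4(4\,{\rm TeV}/M)^4$.*

For $m_K/2<m_\chi<(m_D-m_\pi)/2$ one has $m_\chi^2\beta_D>0.059\ {\rm GeV}^2$. Equation (7) then reaches the Belle limit at some $\epsilon<0.08$, which for $M=2$ TeV means $y<3.3$. Throughout this range, the strongest flavour constraint on Eq. (29) is the search for $D^0\to{\rm inv}$ itself. At that limit, $\mathcal B(D^+\to\pi^+{\rm inv})=3.3\times10^{-5}$ for $m_\chi=0.5$ GeV.

## V. Summary and outlook

We have shown that one invisible fermion and the scalars $\bar S_1$ and $\tilde R_2$ suffice for charm decay rates far above the known mixing limits.

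If the scalars mix, the decay amplitude is proportional to $y_dz_c$, while charm mixing depends only on $y_d$. A single chiral fermion then gives $\mathcal B(D^0\to{\rm inv})$ of a few times $10^{-6}$, in the range projected for BESIII [5].

For $\tilde R_2$ alone, Eq. (24) constrains all Yukawa matrices at once. It keeps the rates at the $10^{-9}$ level for massless singlets. Above the kaon threshold, Eq. (29) avoids all four meson mixing constraints.

The two mechanisms can be told apart. At $m_\chi=0.5$ GeV, the ratio $\mathcal B(D^+\to\pi^+{\rm inv})/\mathcal B(D^0\to{\rm inv})$ is 0.075 in the first and 0.36 in the second. Only the second enhances the radiative mode.

We chose the reference points with published LHC limits in mind. ATLAS excludes one squark up to about 1.2 TeV and eight degenerate squarks up to 1.85 TeV [24], while the point (19) has three colour triplets between 1.82 and 2.17 TeV. The monojet analysis of Ref. [25] bounds the $uc$ and $ds$ vector contact coefficients, one at a time, by $0.079$ and $0.11\ {\rm TeV}^{-2}$. At the point (33) both are $0.031\ {\rm TeV}^{-2}$.

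These comparisons omit single production and flavour-diagonal operators, so they do not replace a dedicated recast. Such a recast may well exclude the strongly coupled points that reach the Belle limit, as it may those of Ref. [8]. As in Ref. [7], we have imposed no cosmological or astrophysical conditions on $\chi$.

## Appendix

### A. Phase space factors

For Majorana fields, the vector current is antisymmetric in flavour and the axial current is symmetric. The singlet current in Eq. (3) therefore has the matrix element

$$
\bar u(p_1)\gamma^\mu(k^A_{ba}+k^S_{ba}\gamma_5)v(p_2),\qquad k^{S,A}=(k\pm k^T)/2 .
$$

Since $\sum_{ab}k_{ba}k_{ab}^*=\omega C_{uc}^2$, we have $\sum_{ab}|k^{S,A}_{ba}|^2=(1\pm\omega)C_{uc}^2/2$.

Let $r=m_\chi^2/q^2$ and $P^{\mu\nu}=q^\mu q^\nu-q^2g^{\mu\nu}$. After the spin sum and the two-body phase space integral, a unit vector current gives $\beta(1+2r)P^{\mu\nu}/(6\pi)$. A unit axial current gives $\beta[(1-4r)P^{\mu\nu}+6r\,q^\mu q^\nu]/(6\pi)$. Their interference vanishes. Summing over $a,b$ with a factor $1/2$ gives

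$$
L^{\mu\nu}=\frac{\beta\,C_{uc}^2}{12\pi}\Big\{[1-(1+3\omega)r]P^{\mu\nu}+3(1+\omega)r\,q^\mu q^\nu\Big\}.\tag{A1}
$$

Contracting with the $D^0\to{\rm vacuum}$ matrix element, of magnitude $f_Dq_\mu/2$, gives Eq. (6). The $D\to\pi$ and $D\to\gamma$ matrix elements give

$$
\frac{d\Gamma(D^+\to\pi^+{\rm inv})}{dq^2}=\frac{G_F^2C_{uc}^2\lambda^{1/2}\beta}{768\pi^3m_D^3}\Big\{[1-(1+3\omega)r]\lambda f_+^2+3(1+\omega)r(m_D^2-m_\pi^2)^2f_0^2\Big\},\tag{A2}
$$

$$
\frac{d\Gamma(D^0\to\gamma\,{\rm inv})}{dq^2}=\frac{\alpha G_F^2C_{uc}^2\,\beta}{384\pi^2m_D^5}\,[1-(1+3\omega)r]\,q^2(m_D^2-q^2)^3(F_V^2+F_A^2).\tag{A3}
$$

The form factors $F_{V,A}$ are normalised as in Eq. (8) of Ref. [9].

For $m_\chi=0$ and $C_{uc}\to2|V_{cd}|$, Eq. (A2) is the SM rate for $D^0\to\pi^-e\nu$, which checks its normalisation. The $D\to\pi$ entries of Ref. [7] are about four times what Eq. (A2) gives for the same coefficient. We quote them as published, so the tables understate the gain in this mode.

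### B. $D\to\pi$ form factors

We use the lattice parametrisation of Ref. [26],

$$
f_{+,0}(q^2)=\frac{f(0)+c_{+,0}\,(\zeta-\zeta_0)\left[1+\tfrac12(\zeta+\zeta_0)\right]}{1-P_{+,0}\,q^2},\qquad\zeta=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t_0}}{\sqrt{t_+-q^2}+\sqrt{t_+-t_0}}.\tag{A4}
$$

Here $t_+=(m_D+m_\pi)^2$, $t_0=(m_D+m_\pi)(\sqrt{m_D}-\sqrt{m_\pi})^2$ and $\zeta_0=\zeta(0)$. The central values are $f(0)=0.6117$, $c_+=-1.985$, $c_0=-1.188$, $P_+=0.1314\ {\rm GeV}^{-2}$ and $P_0=0.0342\ {\rm GeV}^{-2}$.

The integrands in Eqs. (21) and (A2) vanish as square roots at both endpoints. We evaluated them by hand with Gauss–Chebyshev quadrature of the second kind, using five nodes, or two for $m_\chi=0.8$ GeV. With $\tau_{D^+}=1.033$ ps, the results for $\mathcal B(D^+\to\pi^+{\rm inv})$ are:

| $m_\chi$ (GeV) | Eq. (21), in units of $\lvert g\,{\rm TeV}^2\rvert^2$ | Eq. (A2), in units of $C_{uc}^2$ |
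|---|---|---|
| 0.18 | $7.1\times10^{-4}$ | not used |
| 0.50 | $3.3\times10^{-4}$ | $(1.52+0.49\,\omega)\times10^{-2}$ |
| 0.80 | $1.5\times10^{-5}$ | $(7.0+6.0\,\omega)\times10^{-4}$ |

The cut $q^2>0.34\ {\rm GeV}^2$ against the $\tau$ background [6] lowers the first entry by about 1% and leaves the others unchanged.
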